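\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\pd}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\providecommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Well-posedness of the free boundary Euler equations with odd viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a two-dimensional ideal fluid with odd viscosity and a free boundary. In the model of Abanov and Monteiro, odd viscosity contributes a boundary pressure proportional to the angular velocity of the boundary. We prove that the full nonlinear problem is locally well-posed in Sobolev spaces, both for drops and for periodic layers. The data may be large and have vorticity, no Rayleigh--Taylor sign condition is imposed, and the surface tension may be positive, zero or negative. The proof rests on an energy estimate in which the curvature is gauged twice by the normal velocity. We also show that odd viscosity confines a star-shaped drop in the absence of surface tension.
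\end{abstract}

\maketitle

\section{Introduction}

We consider the initial value problem for the Euler equations
\begin{equation}\label{euler}
v_t+v\cdot\nabla v+\nabla p=-ge_2,\qquad \nabla\cdot v=0
\end{equation}
in a moving two-dimensional domain $\Omega_t$. The free boundary $\Gamma_t$ travels with the normal velocity $U=v\cdot\nn$ of the fluid, and the pressure satisfies
\begin{equation}\label{bc}
p=\beta U_s+\gamma\kappa\quad\text{on }\Gamma_t .
\end{equation}
Here $s$ is arclength, $\kappa$ is the curvature, and $\gamma$ is the coefficient of surface tension. The constant $\beta$ is twice the odd viscosity, up to a sign fixed by the orientation.

The role of $\beta$ can be seen by linearizing about a flat surface in deep water. The frequency $\lambda$ of the wave with wavenumber $n$ satisfies
\[
\lambda^2+\beta n|n|\lambda=g|n|+\gamma|n|^3 .
\]
If $\beta=0$, the growth rates are unbounded when $\gamma<0$, and when $\gamma=0$ and $g<0$. If $\beta\neq0$, both roots are real for large $n$. One behaves like $-\beta n|n|$, as for the Benjamin--Ono equation. The other is $O(|n|)$ and is not dispersive to leading order. The question is whether dispersion in only one of the two modes can control the nonlinear problem.

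Odd viscosity is the non-dissipative part of the viscosity tensor of a fluid without time-reversal symmetry. It was identified in quantum Hall fluids by Avron, Seiler and Zograf \cite{ASZ}, was studied in classical fluids by Avron \cite{Av}, and has been measured at the free surface of a chiral colloidal fluid \cite{So}. At constant density its bulk force is a gradient, so it influences an incompressible flow only through the boundary \cite{GA}. Abanov, Can and Ganeshan \cite{ACG} analyzed the resulting surface waves and their boundary layer. Abanov and Monteiro \cite{AM} derived the nonlinear condition \eqref{bc} from a variational principle.

The case $\beta=0$ has a well-developed theory. Without surface tension, Ebin \cite{Eb} showed that the problem is ill-posed near a rigidly rotating drop. Well-posedness holds under the Rayleigh--Taylor condition $-\pd_\nn p>0$, which is automatic for irrotational gravity waves in deep water; see Wu \cite{Wu} and Lindblad \cite{Li}. Positive surface tension makes this condition unnecessary; see for instance \cite{AMa,CS,SZ}.

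Much less is known for $\beta\ne0$. The closest work is that of Granero-Belinch\'on and Ortega \cite{GO}. They start from the irrotational form of \eqref{euler}--\eqref{bc}, derive three models truncated at quadratic order, and prove well-posedness of these models in analytic or Sobolev spaces. Fanelli, Granero-Belinch\'on and Scrobogna \cite{FGS} treat odd viscosity at variable density in the whole plane, where there is no boundary. To our knowledge, well-posedness of the untruncated free boundary problem has remained open, even without vorticity.

We prove it here under the sole assumption $\beta\neq0$. We describe the boundary by its tangent angle and length, following Hou, Lowengrub and Shelley \cite{HLS}, Ambrose \cite{Am}, and Ambrose and Masmoudi \cite{AMa}. The normal velocity then solves a Benjamin--Ono type equation whose leading coefficient is constant. The curvature solves a transport equation forced by two derivatives of the normal velocity, and these two derivatives are lost in a direct estimate. We recover them by two successive changes of unknown, in the spirit of normal forms \cite{Sh}. Both divide by $\beta$, and neither needs a sign.

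We take \eqref{bc} as given and do not address its derivation from a viscous boundary layer. We also make no claim that the regularity we assume is optimal.

The paper is organized as follows. The results are stated in Section 2, and the equations are reformulated on a fixed domain in Section 3. Section 4 contains the gauged estimate for a linear system. Section 5 bounds the coefficients and remainders of the nonlinear system. In Section 6 we construct the solution and prove uniqueness and continuous dependence. In Section 7 we calculate the conserved quantities and prove confinement.

\section{Statement of the result}

We identify $\R^2$ with $\mathbb C$, write $\D$ for the unit disc, and fix an integer $r\ge3$. The boundary is oriented with the fluid on its left, and $\nn$ is the outward normal.

\begin{defn}
A \textbf{state} of a drop is a pair $(\Phi,v)$ with the following properties. The map $\Phi\in H^{r+5/2}(\D)$ is an orientation-preserving $C^1$ diffeomorphism of $\overline\D$ onto the closure of a domain $\Omega$. Its trace $z(\alpha)=\Phi(e^{i\alpha})$ has constant speed. The field $v\in H^{r+1/2}(\Omega)$ is divergence free.

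A \textbf{solution} on an interval $I$ is a family of states satisfying \eqref{euler}--\eqref{bc} and the kinematic condition $z_t\cdot\nn=v\cdot\nn$, with
\[
\Phi\in C_IH^{r+5/2}\cap C^1_IH^{r+1/2},\qquad
v\circ\Phi\in C_IH^{r+1/2}\cap C^1_IH^{r-3/2}.
\]
Two solutions are regarded as equal if they have the same $\Omega_t$ and $v$.
\end{defn}

For a \textbf{periodic layer} we replace $\D$ by $\T\times(0,1)$, where $\T=\R/2\pi\mathbb Z$. The domain $\Omega\subset\T\times\R$ is bounded below by a flat bottom $x_2=-d$, on which $v\cdot e_2=0$. It is bounded above by an embedded curve that winds once around the cylinder and does not touch the bottom. This curve need not be a graph.

\begin{thm}\label{main}
Let $\beta\ne0$ and $g,\gamma\in\R$. Let $(\Phi_0,v_0)$ be a state of a drop or of a periodic layer. Then there is $T>0$ for which the following hold.
\begin{itemize}
\item There is a solution $(\Phi,v)$ on $[-T,T]$ with this initial state.
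\item The solution is unique.
\item The solution depends continuously on the data and on $\gamma$. That is, suppose $\gamma_n\to\gamma$ and the states $(\Phi_0^n,v_0^n)$ satisfy
\[
(\Phi_0^n,v_0^n\circ\Phi_0^n)\to(\Phi_0,v_0\circ\Phi_0)\quad\text{in }H^{r+5/2}\times H^{r+1/2}.
\]
Then for large $n$ the corresponding solutions exist on $[-T,T]$, and their maps $\Phi^n$ can be chosen so that $(\Phi^n,v^n\circ\Phi^n)\to(\Phi,v\circ\Phi)$ in the same space, uniformly in $t$.
\end{itemize}
\end{thm}

\begin{rem}
The theorem covers Ebin's rotating drop and a layer hanging from a ceiling ($g<0$), both with $\gamma=0$. It also gives the zero surface tension limit, from either side, with no sign condition on the pressure. The time $T$ is not uniform as $\beta\to0$.
\end{rem}

Odd viscosity also imitates surface tension over long times. Suppose a drop has area $\pi$ and boundary $\{R(\vartheta)e^{i\vartheta}\}$ with $R>0$ of class $C^1$. We measure its distance from the unit disc by
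\begin{equation}\label{Lam}
\Lambda=\int_0^{2\pi}RR'\arctan(R'/R)\,d\vartheta\ \ge0 .
\end{equation}

\begin{thm}\label{confine}
Let $\beta\neq0$ and $g=\gamma=0$. Consider a solution on an interval $I\ni0$ whose boundary has the above form for every $t\in I$, and put $\epsilon=\Lambda(0)+\norm{v_0}_{L^2}/|\beta|$. Then, with an absolute constant $C$,
\[
\sup_{t\in I}\Lambda(t)\le C(\epsilon+\epsilon^2),\qquad
\sup_{t\in I}\norm{R(t)^2-1}_{L^\infty}\le C(\epsilon^{1/2}+\epsilon^2).
\]
\end{thm}

This is an a priori bound and does not assert global existence. It has no analogue for $\beta=0$. In that case the classical straining ellipses, with $v=\mu(t)(x_1,-x_2)$, start from the disc with arbitrarily small velocity and become arbitrarily long; see also \cite{Si}.

\subsection{Notation}
For a function $f$ on $\T$, $\av f$ is its mean, $\pd=\pd_\alpha$, and $\pd^{-1}f$ is the mean-zero primitive of $f-\av f$. The Hilbert transform $H$ has symbol $-i\operatorname{sgn}n$, so $H^2f=\av f-f$. The harmonic extension from the circle to $\D$ is $\mathcal E$. Constants may depend on $\beta$, $g$, $r$ and the initial state.

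We treat the drop first and turn to the layer in Section \ref{layer}. We consider positive times only, since reversing time replaces $\beta$ by $-\beta$.

\section{Reformulation}

\subsection{The equation for the normal velocity}
Write $z_\alpha=\sigma e^{i\theta}$, where $\sigma=\sigma(t)$. Then $\tv=e^{i\theta}$ is the unit tangent, $\nn=-i\tv$, $\tv_s=-\kappa\nn$ and $\nn_s=\kappa\tv$. Put $k=\theta_\alpha=\sigma\kappa$. Let $z_t=U\nn+V\tv$. After a time-dependent rotation of $\D$ we may assume $\av V=0$. Differentiating $z_t$ in $\alpha$ gives
\begin{equation}\label{kin}
\theta_t=\kappa V-U_s,\qquad \sigma_t=V_\alpha+kU .
\end{equation}

\begin{lem}\label{normal}
Suppose the boundary moves with normal velocity $U=v\cdot\nn$, and let $v_\parallel=v\cdot\tv$. Then, with $U_t$ taken at fixed $\alpha$,
\[
\nn\cdot(v_t+v\cdot\nabla v)=U_t-(V-2v_\parallel)U_s-\kappa v_\parallel^2 .
\]
\end{lem}

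\begin{proof}
Since $z_t-v=(V-v_\parallel)\tv$, we have $\pd_t(v\circ z)=v_t+v\cdot\nabla v+(V-v_\parallel)\pd_sv$. Also $\nn_t=\theta_t\tv$ and $\nn\cdot\pd_sv=U_s-\kappa v_\parallel$. Hence
\[
U_t=\nn\cdot(v_t+v\cdot\nabla v)+(V-v_\parallel)(U_s-\kappa v_\parallel)+v_\parallel(\kappa V-U_s).\qedhere
\]
\end{proof}

The pressure is the sum of $p_0$ and the harmonic extension to $\Omega_t$ of the data \eqref{bc}, where
\begin{equation}\label{p0}
-\Delta p_0=\operatorname{tr}\big((\nabla v)^2\big)\ \text{ in }\Omega_t,\qquad p_0=0\ \text{ on }\Gamma_t .
\end{equation}
Set $a=-\nn\cdot(\nabla p_0+ge_2)$. For a function $f$ on the boundary, let $f^*$ be the trace of the conjugate of its harmonic extension, normalized by $\av{f^*}=0$. The normal derivative of that extension is $\pd_sf^*$. Define $\mathcal K$ by
\[
f^*=Hf+\mathcal Kf .
\]
By Lemma \ref{normal}, the normal component of \eqref{euler} on the boundary is
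\begin{equation}\label{Ueq}
U_t=-\pd_s(H+\mathcal K)(\beta U_s+\gamma\kappa)+(V-2v_\parallel)U_s+\kappa v_\parallel^2+a .
\end{equation}

\subsection{Change of variables}
We remove $\sigma$ from the leading terms by using the time $\tau$ with $dt=\sigma^2d\tau$, and the quantities
\[
P=\sigma U,\qquad W=\sigma V,\qquad S=\sigma v_\parallel .
\]
Note that $\av P=0$ by incompressibility. Equations \eqref{kin} become
\begin{equation}\label{kin2}
\theta_\tau=Wk-P_\alpha,\qquad W=-\pd^{-1}(kP),\qquad \sigma_\tau=\sigma\av{kP},
\end{equation}
and \eqref{Ueq} becomes
\begin{equation}\label{Peq}
P_\tau=-\pd(H+\mathcal K)(\beta P_\alpha+\gamma\sigma k)+(W-2S)P_\alpha+kS^2+\sigma^3a+\av{kP}P .
\end{equation}
Surface tension is absorbed by setting
\[
\delta=\gamma\sigma/\beta,\qquad u=P+\delta\,\pd^{-1}k ,
\]
because $\beta P_\alpha+\gamma\sigma k$ and $\beta u_\alpha$ differ by a constant.

The unknown will be $Y=(u,k,w,y)$. Here $w$ is the vorticity pulled back to $\D$, and $y=(\sigma,\theta_0,z_*,\gamma)$ with $\theta_0=\av{\theta-\alpha}$ and $z_*=\av z$. We use the spaces
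\[
X^m=H^m(\T)\times H^m(\T)\times H^{m-1/2}(\D)\times\R^5 .
\]

The iteration in Section 6 will produce vectors $Y$ that do not come from a closed curve of constant speed. We therefore define all other quantities from an arbitrary $Y$, in the following order:
\begin{gather*}
P=u-\av u-\delta\pd^{-1}k,\qquad W=-\pd^{-1}(kP),\qquad \theta=\alpha+\theta_0+\pd^{-1}k,\\
z=z_*+\sigma\pd^{-1}e^{i\theta},\qquad \Phi=\Phi_0+\mathcal E(z-z_0).
\end{gather*}
Here $z_0$ is the trace of $\Phi_0$. Let $Y_0$ be the vector of the initial state. Fix a ball $\mathcal O$ in $X^1$ centered at $Y_0$, so small that on it $\sigma$ is bounded below and the maps $\Phi$ are uniformly bi-Lipschitz diffeomorphisms. For $Y\in\mathcal O$ put $\Omega=\Phi(\D)$, and
\begin{equation}\label{stream}
v=(\pd_2\Psi,-\pd_1\Psi),\qquad -\Delta\Psi=w\circ\Phi^{-1}\ \text{ in }\Omega,\qquad \Psi\circ z=\pd^{-1}P .
\end{equation}
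Then $S$, $a$ and $\mathcal K$ are defined as above, with $\tv=e^{i\theta}$ and $\nn=-ie^{i\theta}$. The vorticity is transported in $\D$ by
\[
b=\tilde b-\mathcal E\big((\tilde b\cdot x)x|_{\pd\D}\big),\qquad
\tilde b=(\nabla\Phi)^{-1}\Big(\sigma^2\,v\circ\Phi-\mathcal E\big(\sigma(W-iP)e^{i\theta}\big)\Big).
\]
The correction makes $b$ tangent to $\pd\D$ for every $Y$.

Differentiating $u$ in $\tau$, and using \eqref{kin2}, \eqref{Peq} and $P_\alpha=u_\alpha-\delta(k-\av k)$, we arrive at the system
\begin{equation}\label{sys}
\begin{cases}
u_\tau+\beta Hu_{\alpha\alpha}=Au_\alpha+F,\\
k_\tau+u_{\alpha\alpha}=Bk_\alpha+G,\\
w_\tau+b\cdot\nabla w=0,\\
y_\tau=J.
\end{cases}
\end{equation}
Its coefficients and remainders are
\begin{gather*}
A=W-2S-\delta,\qquad B=W+\delta,\qquad G=W_\alpha k,\\
F=kS^2+\sigma^3a+\delta Wk-\delta A(k-\av k)+\av{kP}u-\beta\,\pd\mathcal Ku_\alpha+F_0,\\
J=\big(\sigma\av{kP},\ \av{Wk},\ \sigma\av{(W-iP)e^{i\theta}},\ 0\big),
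\end{gather*}
where $F_0$ is the constant for which $\av{Au_\alpha+F}=0$.

\begin{prop}\label{equiv}
Suppose $Y(0)\in\mathcal O$ comes from a state. As long as $Y$ remains in $\mathcal O$, solutions of \eqref{euler}--\eqref{bc} with that initial state correspond exactly to solutions $Y\in C_\tau X^r\cap C^1_\tau X^{r-2}$ of \eqref{sys}.
\end{prop}

\begin{proof}
We have just derived \eqref{sys} from the fluid equations. Conversely, let $Y$ solve \eqref{sys}. The first equation preserves $\av u=0$. The second reads $k_\tau=\pd(Wk-P_\alpha)$, so it preserves $\av k=1$. Together with the equation for $y$, it gives \eqref{kin2}. It follows that
\[
(\sigma e^{i\theta})_\tau=\pd\big(\sigma(W-iP)e^{i\theta}\big).
\]
Thus $\av{\sigma e^{i\theta}}$ remains zero, and $z_\alpha=\sigma e^{i\theta}$. Moreover $z_\tau=\sigma(W-iP)e^{i\theta}$, since the two sides have the same derivative and the same mean.

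By \eqref{stream}, $v\cdot\nn=P/\sigma=z_t\cdot\nn$, which is the kinematic condition. In particular $b=\tilde b$, and the third equation says that $\operatorname{curl}v$ is transported by $v$.

Define $p$ from \eqref{p0} and \eqref{bc}, and let $e=v_t+v\cdot\nabla v+\nabla p+ge_2$. Then $e$ is curl free and divergence free. The first equation of \eqref{sys} gives \eqref{Ueq} up to an additive function of $t$. By Lemma \ref{normal}, $e\cdot\nn$ is therefore constant on $\Gamma_t$. The constant is zero by the divergence theorem, and hence $e=0$. The required regularity of $\Phi$ and $v\circ\Phi$ follows from Proposition \ref{maps} below.
\end{proof}

\section{A Linear Estimate}

In this section $A$, $B$, $F$ and $G$ are given functions on $I\times\T$, where $I=[0,T]$, and we consider
\begin{equation}\label{lin}
\begin{cases}
u_\tau+\beta Hu_{\alpha\alpha}=Au_\alpha+F,\\
k_\tau+u_{\alpha\alpha}=Bk_\alpha+G.
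\end{cases}
\end{equation}
Let
\[
M_0=\norm{A-B}_{L^\infty_IL^\infty},\qquad
M=\norm{(A,B)}_{L^\infty_IH^r}+\norm{(A_\tau,B_\tau)}_{L^\infty_IL^2}.
\]

\begin{thm}\label{linthm}
Assume $M<\infty$, and let $m$ be an integer with $2\le m\le r$. For data in $H^m\times H^m$ and $F,G\in L^1_IH^m$, the system \eqref{lin} has a unique solution in $C_I(H^m\times H^m)$. It satisfies
\begin{equation}\label{linest}
\norm{(u,k)(\tau)}_{H^m}\le C(M_0)e^{C(M)\tau}\Big(\norm{(u,k)(0)}_{H^m}+\norm{(F,G)}_{L^1_IH^m}\Big).
\end{equation}
\end{thm}

The operator $H\pd^2$ is skew-adjoint and commutes with $\pd$. The usual energy method thus shows that the first equation is well-posed in $H^j$ for $0\le j\le r$, with
\begin{equation}\label{uest}
\frac{d}{d\tau}\norm u_{H^j}\le C(M)\norm u_{H^j}+\norm F_{H^j}.
\end{equation}
The same holds for a transport equation with coefficient $B$. Applied directly, this gives only $k\in C_IH^{m-2}$. To do better we use the first equation to exchange derivatives of $u$ for time derivatives.

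\begin{defn}
With $c=(A-B)/\beta^2$, the \textbf{gauged unknowns} are
\[
\xi=k+\beta^{-1}Hu,\qquad \zeta=\pd^m\xi+c\,\pd^{m-1}u .
\]
\end{defn}

\begin{lem}\label{gauge}
If $(u,k)$ solves \eqref{lin}, then
\begin{align}
\xi_\tau&=B\xi_\alpha+\beta c\,Hu_\alpha+\mathcal R_1,\label{xi}\\
\zeta_\tau&=B\zeta_\alpha+mB_\alpha\zeta+\mathcal R_2,\label{zeta}
\end{align}
where
\[
\norm{\mathcal R_1}_{H^m}+\norm{\mathcal R_2}_{L^2}\le C(M)\big(\norm u_{H^m}+\norm\xi_{H^{m-1}}\big)+C(M_0)\norm{(F,G)}_{H^m}.
\]
\end{lem}

\begin{proof}
Applying $\beta^{-1}H$ to the first equation gives
\[
\beta^{-1}Hu_\tau-u_{\alpha\alpha}=\beta^{-1}H(Au_\alpha+F).
\]
We add this to the second equation. The terms $u_{\alpha\alpha}$ cancel, and we obtain \eqref{xi} with
\[
\mathcal R_1=\beta^{-1}\big([H,A]u_\alpha+HF\big)+G .
\]
In the commutator, a frequency $n_1$ of $A$ and a frequency $n_2$ of $u$ interact only if $|n_1|\ge|n_2|$. Young's inequality then gives $\norm{[H,A]u_\alpha}_{H^m}\le C\norm A_{H^m}\norm u_{H^2}$.

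When $\pd^m$ is applied to \eqref{xi}, the only term with too many derivatives of $u$ is $\beta cH\pd^{m+1}u$. On the other hand,
\[
c\,\pd^{m-1}u_\tau=-\beta cH\pd^{m+1}u+c\,\pd^{m-1}(Au_\alpha+F).
\]
Adding the two identities gives \eqref{zeta} with
\begin{multline}\label{R2}
\mathcal R_2=\sum_{j=2}^m\binom mj\pd^jB\,\pd^{m+1-j}\xi+\beta[\pd^m,c]Hu_\alpha+\pd^m\mathcal R_1+c\,\pd^{m-1}(Au_\alpha+F)\\
+c_\tau\pd^{m-1}u-B\,\pd(c\,\pd^{m-1}u)-mB_\alpha c\,\pd^{m-1}u .
\end{multline}
In the sum, put $\pd^jB$ in $L^\infty$ if $j<r$. If $j=m=r$, put $\xi_\alpha$ in $L^\infty$ instead, which is possible because $r\ge3$. In the term with $c_\tau$, use $c_\tau\in L^2$ and $\pd^{m-1}u\in L^\infty$. The remaining terms are bounded by the Leibniz rule and Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linthm}]
We have unique solutions $u\in C_IH^m$ and $k\in C_IH^{m-2}$. The forcing in \eqref{xi} belongs to $L^1_IH^{m-1}$, so $\xi\in C_IH^{m-1}$. Hence $\zeta\in C_IH^{-1}$ and $\mathcal R_2\in L^1_IL^2$.

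Since $B\in L^\infty_IH^3$, equation \eqref{zeta} is well-posed in $L^2$ and its adjoint is well-posed in $H^1$. By duality its solutions are unique in $C_IH^{-1}$. As $\zeta(0)\in L^2$, we conclude that $\zeta\in C_IL^2$.

Now let $\mathcal N=\norm u_{H^m}+\norm\xi_{H^{m-1}}+\norm\zeta_{L^2}$. This quantity is equivalent to $\norm{(u,k)}_{H^m}$, with constants depending only on $M_0$. By \eqref{uest} and Lemma \ref{gauge},
\[
\mathcal N'\le C(M)\mathcal N+C(M_0)\norm{(F,G)}_{H^m}.
\]
Gronwall's inequality gives \eqref{linest}.
\end{proof}

For the vorticity we need only a standard fact. Let $b\in L^\infty_IH^{r+1/2}(\D)$ be tangent to $\pd\D$. Then $w_\tau+b\cdot\nabla w=f$ is well-posed in $H^\mu(\D)$ for $0\le\mu\le r$, and
\begin{equation}\label{transport}
\norm{w(\tau)}_{H^\mu}\le Ce^{C\tau\norm b_{L^\infty_IH^{r+1/2}}}\big(\norm{w(0)}_{H^\mu}+\norm f_{L^1_IH^\mu}\big).
\end{equation}
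For integer $\mu$ this is the energy method, and the other cases follow by interpolation.

\section{Nonlinear estimates}

We now check that the linear theory applies to \eqref{sys}. Call a map on $\mathcal O\cap X^m$ \emph{regular} if it is $C^2$ and is bounded, with its first two derivatives, on bounded sets. A regular map is Lipschitz on bounded sets, because $\mathcal O$ is convex.

\begin{prop}\label{maps}
Let $m\le r$ be an integer.
\begin{itemize}
\item[(i)] For $m\ge1$, the maps $A,B$ into $H^m(\T)$, the maps $v\circ\Phi$ and $b$ into $H^{m+1/2}(\D)$, the map $\Phi$ into $H^{m+5/2}(\D)$, and the map $J$ are regular on $\mathcal O\cap X^m$.
\item[(ii)] For $m\ge2$, the maps $F,G$ into $H^m(\T)$ are regular on $\mathcal O\cap X^m$.
\end{itemize}
\end{prop}

The delicate term is $\pd\mathcal Ku_\alpha$, and we treat it first. Smoothing estimates of this kind are familiar from \cite{Am,AMa}. We include a proof with the number of derivatives that we need.

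\begin{lem}\label{K}
For $1\le m\le r$, the map $Y\mapsto\pd\mathcal K$ is regular from $\mathcal O\cap X^m$ into the bounded operators from $H^{1/2}(\T)$ to $H^m(\T)$.
\end{lem}

\begin{proof}
The map $Y\mapsto z\in H^{m+2}$ is regular, since $H^{m+1}(\T)$ is an algebra. Let
\[
Q(\alpha,\alpha')=\frac{z(\alpha')-z(\alpha)}{e^{i\alpha'}-e^{i\alpha}} .
\]
For $z=e^{in\alpha}$ this is a sum of $|n|$ Fourier modes on $\T^2$, each with frequency $O(|n|)$. Different $n$ give different modes. Hence
\[
\norm Q_{H^{m+3/2}(\T^2)}\le C\norm z_{H^{m+2}} .
\]
Since $\Phi$ is uniformly bi-Lipschitz, $|Q|$ is bounded below. The function $Q$ is symmetric, and on the diagonal it equals $z_\alpha/(ie^{i\alpha})$, which has winding number zero. So $Q$ has winding number zero in each variable, and $q=\log Q$ is a regular map into $H^{m+3/2}(\T^2)$.

The function $h=f+if^*$ is the trace of a holomorphic function. In the Cauchy formula
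\[
h(\alpha)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{h(\alpha')z_\alpha(\alpha')}{z(\alpha')-z(\alpha)}\,d\alpha'
\]
substitute $z(\alpha')-z(\alpha)=(e^{i\alpha'}-e^{i\alpha})e^{q}$ and integrate by parts. This gives
\[
h=iHh+\av h+\frac i\pi\int q(\cdot,\alpha')h_\alpha(\alpha')\,d\alpha' .
\]
Taking imaginary parts,
\begin{equation}\label{Kformula}
\mathcal Kf=\frac1\pi\operatorname{Re}\int q(\cdot,\alpha')\,(f+if^*)_\alpha(\alpha')\,d\alpha' .
\end{equation}
The computation is valid for smooth $f$ and extends to $H^{1/2}$ by density.

Pull the Dirichlet problem back to $\D$ and solve it in $H^1(\D)$ by the Lax--Milgram lemma. The conormal derivative of the solution is $\pd f^*$. Thus $f\mapsto\pd f^*$ is bounded from $H^{1/2}$ to $H^{-1/2}$ and depends regularly on $Y$. Finally, a kernel in $H^{m+3/2}(\T^2)$ maps $H^{-1/2}$ to $H^{m+1}$, by the Cauchy--Schwarz inequality on the Fourier side. The lemma follows from \eqref{Kformula}.
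\end{proof}

\begin{proof}[Proof of Proposition \ref{maps}]
From their definitions, $P\in H^m$, $W,e^{i\theta}\in H^{m+1}$ and $\Phi\in H^{m+5/2}$ are regular. The pullback of $\Delta$ by $\Phi$ is a uniformly elliptic divergence-form operator, up to the Jacobian factor, with coefficients in $H^{m+3/2}(\D)$. By elliptic regularity its Dirichlet problem defines an isomorphism
\[
H^{m+3/2}(\D)\to H^{m-1/2}(\D)\times H^{m+1}(\T),
\]
whose inverse is bounded uniformly on bounded sets of $Y$. The operator is a regular function of $Y$, and hence so is its inverse.

Applying this to \eqref{stream}, we find that $\Psi\circ\Phi\in H^{m+3/2}$ and $v\circ\Phi\in H^{m+1/2}$ are regular. So are the trace $S\in H^m$ and the field $b\in H^{m+1/2}$. This proves (i).

If $m\ge2$, then $H^{m-1/2}(\D)$ is an algebra. Applying the same isomorphism to \eqref{p0} shows that $p_0\circ\Phi\in H^{m+3/2}$ and $a\in H^m$ are regular. Since $u_\alpha\in H^{1/2}$, Lemma \ref{K} handles $\pd\mathcal Ku_\alpha$. The other terms of $F$ and $G$ are products in $H^m(\T)$ or means. This proves (ii).
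\end{proof}

\section{Passage to the limit}

\subsection{Existence and uniqueness}

\begin{prop}\label{exist}
There are $T>0$ and a neighborhood of $Y_0$ in $X^r$ with the following property. For all data in that neighborhood, \eqref{sys} has a solution $Y\in C_IX^r\cap C^1_IX^{r-2}$ on $I=[0,T]$, with values in $\mathcal O$ and with uniform bounds. Any two solutions in this class with values in $\mathcal O$ satisfy
\begin{equation}\label{diff}
\norm{Y-Y'}_{C_IX^{r-1}}\le C\norm{Y(0)-Y'(0)}_{X^{r-1}},
\end{equation}
where $C$ depends on their norms.
\end{prop}

\begin{proof}
Fix data $Y_{\rm in}$ near $Y_0$. Let $\mathcal B$ be the set of functions $Y$ on $I$ with
\[
Y(0)=Y_{\rm in},\qquad \norm Y_{L^\infty_IX^r}\le M_1,\qquad \norm{Y_\tau}_{L^\infty_IX^{r-2}}\le M_2 .
\]
It is complete in the metric of $C_IX^{r-1}$. If $TM_2$ is small, its elements take values in $\mathcal O$, because $r-2\ge1$.

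Given $Y\in\mathcal B$, let $\hat Y$ solve the linear system obtained from \eqref{sys} by evaluating $A,B,F,G,b,J$ at $Y$, with data $Y_{\rm in}$. By Proposition \ref{maps}(i) with $m=1$, the number $M_0$ is bounded independently of $M_1$ and $M_2$, and $\norm{(A_\tau,B_\tau)}_{L^2}\le CM_2$. By the same proposition with $m=r$, all the coefficients and remainders are bounded by $C(M_1)$ in their top norms.

Theorem \ref{linthm} and \eqref{transport} now give $\hat Y\in C_IX^r$ and
\[
\norm{\hat Y}_{C_IX^r}\le C_0e^{C(M_1,M_2)T}\big(\norm{Y_{\rm in}}_{X^r}+TC(M_1)\big),
\]
with $C_0$ independent of $M_1$ and $M_2$. Choose $M_1=2C_0(\norm{Y_0}_{X^r}+2)$. If $\norm{\hat Y}_{C_IX^r}\le M_1$, the equations bound $\hat Y_\tau$ in $X^{r-2}$ by a constant depending only on $M_1$. Take this constant as $M_2$. For small $T$ it follows that $\hat Y\in\mathcal B$.

Next let $Y,Y'\in\mathcal B$. The difference $\hat Y-\hat Y'$ solves the linear system with the coefficients of $Y$ and with the forcing terms
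\[
(A-A')\hat u'_\alpha+F-F',\qquad (B-B')\hat k'_\alpha+G-G',\qquad (b'-b)\cdot\nabla\hat w',\qquad J-J' .
\]
No second derivatives occur here, because the leading coefficients of \eqref{sys} are constant. By Proposition \ref{maps} with $m=r-1\ge2$, the forcing is bounded in $X^{r-1}$ by $C(M_1)\norm{Y-Y'}_{X^{r-1}}$. Theorem \ref{linthm} with $m=r-1$ and \eqref{transport} show that $Y\mapsto\hat Y$ is a contraction for small $T$.

The iterates therefore converge in $C_IX^{r-1}$ to a fixed point. The fixed point solves a linear system of the above kind, so it lies in $C_IX^r$, and \eqref{sys} then puts it in $C^1_IX^{r-2}$. The same difference estimate, applied to two solutions and combined with Gronwall's inequality, gives \eqref{diff}.
\end{proof}

\subsection{Continuous dependence}

We use the strong convergence of linear propagators, as in Kato's theory \cite{Ka}.

\begin{prop}\label{cont}
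Let $Y^n$ and $Y$ be the solutions from Proposition \ref{exist}. If $Y^n(0)\to Y(0)$ in $X^r$, then $Y^n\to Y$ in $C_IX^r$.
\end{prop}

\begin{proof}
By \eqref{diff}, $Y^n\to Y$ in $C_IX^{r-1}$. In particular $A^n,B^n$ converge uniformly, and $b^n\to b$ in $C_IH^{r-1/2}$.

Consider first the vorticity. For fixed data in $H^r(\D)$, the solutions of the transport equations with velocities $b^n$ are bounded in $C_IH^r$ and converge in $C_IL^2$. They therefore converge in $C_IH^{r-1/2}$. By density and \eqref{transport}, it follows that $w^n\to w$ in $C_IH^{r-1/2}$.

Now let $Z=(\pd^ru,\zeta)$, where $\zeta$ is defined with $m=r$. Then
\[
Z_\tau=\operatorname{diag}\big(-\beta H\pd^2+A\pd,\ B\pd\big)Z+\mathcal R(Y),\qquad
\mathcal R=\big([\pd^r,A]u_\alpha+\pd^rF,\ rB_\alpha\zeta+\mathcal R_2\big).
\]
By \eqref{R2}, $\mathcal R$ is a sum of bounded multilinear expressions, with values in $L^2$, in $u,k,A,B,F,G\in H^r$ and $c_\tau\in L^2$. The term $c_\tau$ is the derivative of the regular map $c:\mathcal O\to H^1$ applied to $Y_\tau$. By \eqref{sys}, $Y_\tau\in X^1$ is a Lipschitz function of $Y\in X^r$ on bounded sets. Hence $\mathcal R$ is Lipschitz from bounded subsets of $\mathcal O\cap X^r$ into $L^2$.

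Let $\mathcal U^n$ and $\mathcal U$ be the propagators of the diagonal operators. By \eqref{uest} they are uniformly bounded on $L^2$ and on $H^1$. Duhamel's formula gives
\[
\norm{(\mathcal U^n-\mathcal U)f}_{L^2}\le C\norm{(A^n-A,B^n-B)}_{L^\infty}\norm f_{H^1}.
\]
Thus $\mathcal U^n\to\mathcal U$ uniformly on compact subsets of $L^2$, uniformly in the time variables. The set $\mathcal R(Y(I))$ is compact. A second use of Duhamel's formula yields
\[
\norm{(Z^n-Z)(\tau)}_{L^2}\le o(1)+C\int_0^\tau\norm{Y^n-Y}_{X^r}\,d\tau' .
\]
Finally, $\pd^rk=\zeta-\beta^{-1}H\pd^ru-c\,\pd^{r-1}u$, and the last term already converges. So
\[
\norm{Y^n-Y}_{X^r}\le C\norm{Z^n-Z}_{L^2}+o(1),
\]
and Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for a drop]
Propositions \ref{equiv} and \ref{exist} give a solution after the change of time $t=\int_0^\tau\sigma^2\,d\tau'$. They also give uniqueness for short times, and hence on any common interval of existence.

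Composition with diffeomorphisms of class $H^{r+5/2}$ is continuous on $H^{r-1/2}$. Convergence of the states therefore implies convergence of the associated vectors in $X^r$, with $\gamma$ as one of their coordinates. Proposition \ref{cont} applies, and the changes of time converge uniformly. After decreasing $T$, Proposition \ref{maps} gives the asserted convergence of $(\Phi^n,v^n\circ\Phi^n)$.
\end{proof}

\subsection{The periodic layer}\label{layer}

Here $z(\alpha+2\pi)=z(\alpha)-2\pi$, $\av k=0$ and $\av{\sigma e^{i\theta}}=-1$. Accordingly we set
\[
\theta=\theta_0+\pd^{-1}k,\qquad z=z_*-\alpha+\sigma\pd^{-1}e^{i\theta}.
\]
The operator $\mathcal E$ is now the harmonic extension to $\T\times(0,1)$ that vanishes on the lower boundary. The correction in $b$ uses the unit normal of the upper boundary. On the lower boundary $b$ is already tangent.

The stream function is constant on the bottom. That constant is determined by the circulation $\int v_1(x_1,-d)\,dx_1$, which is conserved and which we add to $y$. On the bottom we require $\pd_2p_0=-g$, and the harmonic extension defining $f^*$ satisfies the homogeneous Neumann condition there. Its conjugate is single valued because its flux is zero. These boundary value problems are uniquely solvable and obey the estimates used in Proposition \ref{maps}. The system \eqref{sys} is unchanged.

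In Lemma \ref{K} we use the variable $e^{-iz}$, which maps the fluid onto an annular domain. The Cauchy formula then contains an additional integral over the image of the bottom. That integral is a holomorphic function evaluated at $e^{-iz(\alpha)}$, away from the contour of integration. It is therefore a regular map into $H^{m+2}$, and the lemma still holds.

In Proposition \ref{equiv}, the field $e$ is tangent to the bottom by the condition on $p_0$. It has zero circulation along the bottom because the circulation of $v$ is constant. So again $e=0$. The rest of the proof uses only these results, and Theorem \ref{main} follows. \qed

\section{Explicit calculation of the conserved quantities}

We prove Theorem \ref{confine}, so $g=\gamma=0$. That odd viscosity adds boundary terms to the conserved quantities goes back to \cite{AM}. We compute the one we need directly.

The kinetic energy is constant, since
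\[
\frac d{dt}\frac12\int_{\Omega_t}|v|^2=-\beta\oint UU_s\,ds=0 .
\]
For the angular momentum we use $z\wedge\nn=-z\cdot\tv$, $(z\cdot\tv)_s=1-\kappa\,z\cdot\nn$ and $\oint U\,ds=0$. They give
\[
\frac d{dt}\int_{\Omega_t}x\wedge v=\beta\oint U_s\,z\cdot\tv\,ds=\beta\oint\kappa U\,z\cdot\nn\,ds .
\]
The integral $\oint|z|^2\,d\theta$ does not depend on the parametrization, so the terms containing $V$ drop out of its time derivative. By \eqref{kin},
\[
\frac d{dt}\oint|z|^2\,d\theta=2\oint\kappa U\,z\cdot\nn\,ds+2\oint U_s\,z\cdot\tv\,ds=4\oint\kappa U\,z\cdot\nn\,ds .
\]
For $z=Re^{i\vartheta}$ we have $\theta=\vartheta+\frac\pi2-\arctan(R'/R)$. An integration by parts gives
\[
\oint|z|^2\,d\theta=2|\Omega_t|+2\Lambda .
\]
The area is constant, and therefore
\begin{equation}\label{ang}
\int_{\Omega_t}x\wedge v-\frac\beta2\Lambda(t)\quad\text{is independent of }t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{confine}]
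The mean of $R^2$ is $1$, so $\norm{R^2-1}_{L^\infty}\le\int|RR'|\,d\vartheta$. For $0<\eta\le1$, split this integral according to whether $|R'|\le\eta R$ or not. Since $\arctan\eta\ge\pi\eta/4$, we get
\[
\norm{R^2-1}_{L^\infty}\le2\pi\eta+\frac{4\Lambda}{\pi\eta}.
\]
Optimizing in $\eta$,
\begin{equation}\label{osc}
\norm{R^2-1}_{L^\infty}\le C(\Lambda^{1/2}+\Lambda).
\end{equation}
In particular $\max R\le C(1+\Lambda^{1/2})$. By conservation of energy,
\[
\Big|\int_{\Omega_t}x\wedge v\Big|\le C\big(1+\Lambda(t)^{1/2}\big)\norm{v_0}_{L^2}.
\]
Inserting this in \eqref{ang} gives
\[
\Lambda(t)\le\Lambda(0)+C\frac{\norm{v_0}_{L^2}}{|\beta|}\Big(1+\Lambda(t)^{1/2}+\Lambda(0)^{1/2}\Big).
\]
Hence $\Lambda(t)\le C(\epsilon+\epsilon^2)$, and \eqref{osc} gives the second bound.
\end{proof}

\end{document}
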